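\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An elementary proof of the ABP maximum principle for fully nonlinear integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kitano's Aleksandrov-Bakelman-Pucci maximum principle, which bounds supersolutions of the fractional Pucci equation of Guillen and Schwab by the $L^n$ norm of the inhomogeneous term. The supersolution is compared with a single smooth barrier, a fractional Laplacian of a truncated convex function. No regularity theory is needed. The proof covers all orders $\sigma\in(1,2)$ and gives the constant $C(n)/(\lambda(\sigma-1))$.
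\end{abstract}

\section{Introduction}

Let $n\geq2$, $0<\lambda\leq n\Lambda$ and $\sigma\in(0,2)$, and let $B_r\subset\R^n$ be the open ball of radius $r$ about the origin. We are concerned with supersolutions of
\begin{equation}\label{super}
\left\{
\begin{aligned}
\M^-u&\leq f&&\text{in }B_1,\\
u&\geq0&&\text{in }\R^n\setminus B_1.
\end{aligned}
\right.
\end{equation}
Here $\delta(u,x,y):=u(x+y)+u(x-y)-2u(x)$,
\[
L_Au(x):=(2-\sigma)\int_{\R^n}\delta(u,x,y)\frac{y^TAy}{|y|^{n+\sigma+2}}\,dy
\]
for a symmetric matrix $A$, and
\[
\M^-u(x):=\inf\{L_Au(x)\ :\ O\leq A\leq\Lambda Id,\ \Tr A\geq\lambda\}.
\]

Our aim is an elementary proof of the following Aleksandrov-Bakelman-Pucci (ABP) maximum principle. We write $f^+:=\max\{f,0\}$, and norms of $f^+$ are taken over subsets of $B_1$.

\begin{thm}\label{main}
There is a constant $C=C(n)$ with the following property. Let $\sigma\in(1,2)$ and $f\in C(\overline{B_1})$, and let $u\in L^\infty(\R^n)\cap LSC(\R^n)$ be a viscosity supersolution of \eqref{super}. Then
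\begin{equation}\label{ABP}
-\inf_{B_1}u\leq\frac{C}{\lambda(\sigma-1)}\|f^+\|_{L^n(\{u\leq0\})}.
\end{equation}
\end{thm}

In particular, the constant $\hat C=2C/\lambda$ works for all $\sigma\in[3/2,2)$. This gives the main theorem of Kitano \cite[Theorem 1.1]{K1}, which asserts $-\inf_{B_1}u\leq\hat C\|f^+\|_{L^n(\{u\leq0\})}$ for $\sigma\in[2-\e_0,2)$, with some $\hat C$ and $\e_0$ depending on $n,\lambda,\Lambda$.

For nonlocal equations, Caffarelli and Silvestre \cite{CS09} obtained an ABP estimate in which a Riemann sum takes the place of the $L^n$ norm. Guillen and Schwab \cite{GS12} introduced the operator $\M^-$ above and proved, for $\sigma\in(0,2)$,
\begin{equation}\label{GS}
-\inf_{B_1}u\leq\frac{C(n)}{\lambda}\|f^+\|_{L^\infty(\{u=\Gamma_\sigma\})}^{(2-\sigma)/2}\|f^+\|_{L^n(\{u=\Gamma_\sigma\})}^{\sigma/2},
\end{equation}
where $\Gamma_\sigma$ is a fractional envelope of $u$. In \cite{K1}, the $L^\infty$ norm is removed from \eqref{GS} by an induction, each step of which runs a weak Harnack argument with the Calder\'on-Zygmund decomposition. The special form of the kernels matters: Jiang and Xu \cite{JX} show that no $L^p$ estimate with $p<\infty$ holds for general even kernels comparable to $|y|^{-n-\sigma}$.

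The work closest to ours is Kitano's second proof \cite[Section 3]{K2}. It gives $L^p$ estimates, including some with $p<n$ which we do not treat, and it already reaches the range $\sigma\in(1,2)$ for $p=n$, with a constant depending on $n,\lambda,\Lambda,\sigma$. There a regularization of $u$ is compared with the classical solution $v$ of a nonlocal Bellman equation, whose existence comes from Serra's Evans-Krylov theory. The Riesz potential $P$ of $v$ solves a second order equation, and $v=(-\Delta)^{(2-\sigma)/2}P$ is bounded by means of the $W^{2,p}$ estimates of Caffarelli and Escauriaza and lemmas from \cite{GS12}.

Let us describe our proof. We also compare $u$ with a function of the form $v=(-\Delta)^{(2-\sigma)/2}\varphi$, but we choose $\varphi$ first, and we choose it convex in $B_1$. Since $L_Av$ is a \emph{local} second order expression in $\varphi$, convexity reduces the required inequality $\M^-v>f$ to a lower bound for $\Delta\varphi$, and $\varphi$ can be cut off outside $B_1$ without any error term. Since $2-\sigma<1$, a Lipschitz bound for $\varphi$ is enough to bound $v$. So all we need is a convex function whose Laplacian exceeds $f^+$ and whose Lipschitz constant is controlled by $\|f^+\|_{L^n}$. We obtain it by minimizing a function of finitely many variables. The barrier is smooth, so it is itself a test function and $u$ need not be regularized. Apart from basic real analysis, the only result we quote is the integral formula \eqref{frac} for the fractional Laplacian.

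The two ingredients have earlier sources. The identity \eqref{local} is a form of \cite[Lemma 5.1]{GS12}, which is also used in \cite{K2}. Lemma \ref{convex} is a known consequence of the solvability of the Monge-Amp\`ere equation, for instance through the theorems of Brenier and McCann (see \cite{V}). The use of such a convex function, mollified, as a test function for second order operators goes back to Krylov \cite{Kr}. Our proof of Lemma \ref{convex} combines the variational principle of semi-discrete optimal transport \cite{AHA} with the bound for subgradients familiar from discrete ABP estimates \cite{KT}. What we add is the observation that these ingredients together produce a barrier for \eqref{super}. All of them are proved below.

\section{Preliminaries}

We write $|E|$ for the Lebesgue measure of $E$, $S^{n-1}$ for the unit sphere and $e_1,\dots,e_n$ for the standard basis. The notion of supersolution is that of \cite{K1}.

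\begin{dfn}
A function $u\in L^\infty(\R^n)\cap LSC(\R^n)$ satisfies $\M^-u\leq f$ in $B_1$ in the viscosity sense if the following holds. Let $U$ be a neighborhood of $x_0\in B_1$, and let $\phi\in C^2(\overline U)$ satisfy $\phi\leq u$ in $U$ and $\phi(x_0)=u(x_0)$. Then the function $\tilde\phi$, equal to $\phi$ in $U$ and to $u$ elsewhere, satisfies $\M^-\tilde\phi(x_0)\leq f(x_0)$.
\end{dfn}

We use this only for bounded $\phi\in C^2(\R^n)$ with $\phi\leq u$ in all of $\R^n$. In that case $\delta(\phi,x_0,y)\leq\delta(\tilde\phi,x_0,y)$ for every $y$. As the kernels are nonnegative,
\begin{equation}\label{touch}
\phi\leq u\text{ in }\R^n,\quad \phi(x_0)=u(x_0),\quad x_0\in B_1
\quad\Longrightarrow\quad \M^-\phi(x_0)\leq f(x_0).
\end{equation}

For $\varphi\in C_c^\infty(\R^n)$, we normalize the Fourier transform by $\varphi(x)=\int e^{ix\cdot\xi}\hat\varphi(\xi)\,d\xi$. For $s\in(0,1)$, the function
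\[
(-\Delta)^{s/2}\varphi(x):=\int_{\R^n}e^{ix\cdot\xi}|\xi|^s\hat\varphi(\xi)\,d\xi
\]
is smooth, and it is bounded together with all its derivatives. It has the classical representation (see \cite{Kw})
\begin{equation}\label{frac}
(-\Delta)^{s/2}\varphi(x)=s\,\gamma_{n,s}\int_{\R^n}\frac{\varphi(x)-\varphi(x+y)}{|y|^{n+s}}\,dy,
\qquad
\gamma_{n,s}:=\frac{2^{s-1}\Gamma(\frac{n+s}{2})}{\pi^{n/2}\Gamma(1-\frac s2)}.
\end{equation}
Note that $\gamma_{n,s}$ is bounded for $s\in(0,1)$.

\section{Proof of Theorem \ref{main}}

We begin with the convex function.

\begin{lem}\label{convex}
Let $K\subset\R^n$ be compact, let $F\in C(K)$ be nonnegative, and let $R>0$ satisfy $|B_R|>\int_KF^n\,dx$. Then there is a convex function $\psi\in C^\infty(\R^n)$ such that
\[
\psi(0)=0,\qquad |D\psi|\leq R\ \text{ in }\R^n,\qquad \Delta\psi>F\ \text{ on }K.
\]
\end{lem}

\begin{proof}
We may assume $K\neq\emptyset$. Choose a nonnegative $g\in C_c(\R^n)$ with $g>F$ on $K$ and $\int g^n\,dx<|B_R|$. For small $h>0$, the finite set $X:=\{x\in h\Z^n:g(x)>0\}$ is nonempty, and the numbers $m_x:=h^ng(x)^n$ satisfy $\sum_{x\in X}m_x<|B_R|$. For $t\in[0,\infty)^X$, put
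\[
w_t(p):=\max_{x\in X}(p\cdot x+t_x),\qquad
J(t):=\int_{B_R}w_t(p)\,dp-\sum_{x\in X}m_xt_x.
\]
The function $J$ is continuous, and $J(t)\geq(|B_R|-\sum m_x)\max_x t_x$ because $\int_{B_R}p\,dp=0$. Hence $J$ has a minimizer $t$, which we fix.

For $x\in X$ and $\e\geq0$, let $V_x^\e:=\{p\in B_R:w_t(p)\leq p\cdot x+t_x+\e\}$. Increasing $t_x$ by $\e>0$ increases $w_t$ by at most $\e$, and leaves it unchanged in $B_R\setminus V_x^\e$. By minimality, $\e|V_x^\e|-\e m_x\geq0$. Dividing by $\e$ and letting $\e\to0$, we get $|V_x^0|\geq m_x$.

The function $\psi_h(z):=\sup_{p\in B_R}(p\cdot z-w_t(p))$ is convex and $R$-Lipschitz, and $\psi_h(x)\leq-t_x$ for $x\in X$. For $p\in V_x^0$, it follows that
\[
\psi_h(x\pm he_j)\geq p\cdot(x\pm he_j)-w_t(p)=\pm hp_j-t_x\geq\psi_h(x)\pm hp_j.
\]
Thus $V_x^0$ lies in a box with side lengths $\delta(\psi_h,x,he_j)/h$, $j=1,\dots,n$. One of these lengths is at least $m_x^{1/n}=hg(x)$. All second differences of a convex function are nonnegative, so
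\[
\Delta_h\psi_h(x):=\frac1{h^2}\sum_{j=1}^n\delta(\psi_h,x,he_j)\geq g(x)
\]
for $x\in X$, and trivially for the other $x\in h\Z^n$.

By the Arzel\`a-Ascoli theorem, $\psi_h-\psi_h(0)$ converges locally uniformly, along a sequence $h\to0$, to a convex $R$-Lipschitz function $\psi_0$. For $0\leq\rho\in C_c^\infty(\R^n)$, summation by parts gives
\[
\int\psi_0\Delta\rho\,dx=\lim h^n\sum_{h\Z^n}(\psi_h-\psi_h(0))\Delta_h\rho
=\lim h^n\sum_{h\Z^n}\rho\,\Delta_h\psi_h\geq\int g\rho\,dx.
\]
So, if $\rho_\e$ is a standard mollifier and $\e$ is small, then $\Delta(\psi_0*\rho_\e)\geq g*\rho_\e>F$ on $K$. We take $\psi:=\psi_0*\rho_\e-(\psi_0*\rho_\e)(0)$.
\end{proof}

The next lemma passes from order $2$ to order $\sigma$.

\begin{lem}\label{transfer}
There are $C_1,c_1>0$, depending only on $n$, such that for $\sigma\in(1,2)$ and $\varphi\in C_c^\infty(\R^n)$, the function $v:=(-\Delta)^{(2-\sigma)/2}\varphi$ satisfies
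\begin{enumerate}
\item[(i)] $\displaystyle\|v\|_\infty\leq\frac{C_1}{\sigma-1}\,(\|\varphi\|_\infty+\|D\varphi\|_\infty)$;
\item[(ii)] $L_Av(x)\geq c_1\Tr(A)\,\Delta\varphi(x)$ whenever $A\geq O$ and $D^2\varphi(x)\geq O$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s:=2-\sigma$. Part (i) follows from \eqref{frac}, the bound
\[
|\varphi(x)-\varphi(x+y)|\leq2(\|\varphi\|_\infty+\|D\varphi\|_\infty)\min\{|y|,1\},
\]
and the equality $s\int_{\R^n}\min\{|y|,1\}|y|^{-n-s}dy=|S^{n-1}|/(\sigma-1)$, where $|S^{n-1}|$ is the area of the sphere.

For (ii), we compute the symbol of $-L_A$. In polar coordinates,
\[
2s\int_{\R^n}(1-\cos(y\cdot\xi))\frac{y^TAy}{|y|^{n+\sigma+2}}\,dy
=k\int_{S^{n-1}}|\theta\cdot\xi|^\sigma\,\theta^TA\theta\,d\theta,
\]
where
\[
k:=2s\int_0^\infty\frac{1-\cos r}{r^{1+\sigma}}\,dr\geq2s\int_0^1\frac{r^{1-\sigma}}{3}\,dr=\frac23.
\]
Evaluate the spherical integral in an orthonormal basis whose first vector is $\xi/|\xi|$. The off-diagonal entries of $A$ drop out by oddness, and the integral equals $|\xi|^{-s}\xi^T\tilde A\xi$, with
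\[
\tilde A:=aA+b\,(\Tr(A)Id-A),\quad
a:=\int_{S^{n-1}}|\theta_1|^\sigma\theta_1^2\,d\theta,\quad
b:=\int_{S^{n-1}}|\theta_1|^\sigma\theta_2^2\,d\theta.
\]
The factor $|\xi|^{-s}$ cancels the factor $|\xi|^s$ in the definition of $v$. Indeed, since
\[
\delta(v,x,y)=-2\int_{\R^n}(1-\cos(y\cdot\xi))\,e^{ix\cdot\xi}|\xi|^s\hat\varphi(\xi)\,d\xi
\]
and $\hat\varphi$ decays rapidly, Fubini's theorem yields
\begin{equation}\label{local}
L_Av(x)=-k\int_{\R^n}e^{ix\cdot\xi}\,\xi^T\tilde A\xi\,\hat\varphi(\xi)\,d\xi=k\Tr(\tilde AD^2\varphi(x)).
\end{equation}
Both $a$ and $b$ are at least $\beta:=\int_{S^{n-1}}\theta_1^4\theta_2^2\,d\theta>0$, and both $A$ and $\Tr(A)Id-A$ are nonnegative. Therefore $\tilde A\geq\beta\Tr(A)Id$, and (ii) holds with $c_1:=2\beta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $K:=\{u\leq0\}\cap\overline{B_1}$ is compact, since $u$ is lower semicontinuous. Take any $R>|B_1|^{-1/n}\|f^+\|_{L^n(K)}$, and let $\psi$ be given by Lemma \ref{convex} with $F=f^+$. Fix $\zeta\in C_c^\infty(B_4)$, depending only on $n$, with $\zeta=1$ in $B_3$. Our barrier is
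\[
v:=\frac1{c_1\lambda}(-\Delta)^{(2-\sigma)/2}(\zeta\psi).
\]
Since $|\psi|\leq4R$ and $|D\psi|\leq R$ in $B_4$, Lemma \ref{transfer} gives a constant $C_2=C_2(n)$ such that
\begin{equation}\label{barrier}
\|v\|_\infty\leq N:=\frac{C_2R}{\lambda(\sigma-1)},\qquad
\M^-v\geq\Delta\psi>f\quad\text{on }K.
\end{equation}

Suppose that $\inf_{B_1}u<-2N$. Then $m:=\inf_{\R^n}(u-v)<-N$, whereas $u-v\geq-N$ outside $B_1$. By lower semicontinuity, $m$ is attained at some $x_0\in B_1$. We have $u(x_0)=v(x_0)+m<0$, so $x_0\in K$. Applying \eqref{touch} to $\phi=v+m$, we obtain $\M^-v(x_0)\leq f(x_0)$, which contradicts \eqref{barrier}.

Hence $-\inf_{B_1}u\leq2N$, and \eqref{ABP} follows as $R\downarrow|B_1|^{-1/n}\|f^+\|_{L^n(K)}$.
\end{proof}

We close with two remarks, neither of which is needed above.

\begin{rem}
The set $\{u\leq0\}$ in \eqref{ABP} may be replaced by the closure of $\{u=\Gamma_\sigma\}\cap B_1$. Here $\Gamma_\sigma$ is the envelope in \eqref{GS}, that is, the supremum of the functions $w\leq\min\{u,0\}$ which satisfy $L_Aw\geq0$ in $B_3$ for all $A\geq O$. To see this, run the proof with $K$ equal to that closure. Only the inclusion $x_0\in K$ has to be checked. We have $v+m\leq\min\{u,0\}$, and $L_A(v+m)\geq0$ in $B_3$ by Lemma \ref{transfer} (ii). Thus $v+m\leq\Gamma_\sigma\leq u$, with equality throughout at $x_0$.
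\end{rem}

\begin{rem}
No $L^n$ estimate holds for $\sigma\leq1$, as the usual logarithmic example shows. Take $\eta\in C_c^\infty(B_1)$ with $\eta(0)=1$, and set $u(x):=-\sum_{j=1}^\ell\eta(2^jx)$ and $f:=L_Au$, where $A=(\lambda/n)Id$. Then \eqref{super} holds and $u(0)=-\ell$. On the other hand, with constants $C$ independent of $\ell$,
\[
|f(x)|\leq C\sum_{j=1}^\ell\frac{2^j}{(1+2^j|x|)^n}\leq C\min\{2^\ell,|x|^{-1}\},
\]
so that $\|f\|_{L^n(B_1)}\leq C\ell^{1/n}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHA} F. Aurenhammer, F. Hoffmann and B. Aronov, Minkowski-type theorems and least-squares clustering, Algorithmica {\bf 20} (1998), 61--76.

\bibitem{CS09} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, Comm. Pure Appl. Math. {\bf 62} (2009), 597--638.

\bibitem{GS12} N. Guillen and R. W. Schwab, Aleksandrov-Bakelman-Pucci type estimates for integro-differential equations, Arch. Ration. Mech. Anal. {\bf 206} (2012), 111--157.

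\bibitem{JX} Y. Jiang and L. Xu, A counterexample to integral Aleksandrov-Bakelman-Pucci estimates for a nonlocal operator, arXiv:2610.16162.

\bibitem{K1} S. Kitano, ABP maximum principles for fully nonlinear integro-differential equations with unbounded inhomogeneous terms, arXiv:2207.06724.

\bibitem{K2} S. Kitano, $W^{\sigma,p}$ a priori estimates for fully nonlinear integro-differential equations, arXiv:2207.06728.

\bibitem{Kr} N. V. Krylov, An inequality in the theory of stochastic integrals, Theory Probab. Appl. {\bf 16} (1971), 438--448.

\bibitem{KT} H.-J. Kuo and N. S. Trudinger, Linear elliptic difference inequalities with random coefficients, Math. Comp. {\bf 55} (1990), 37--53.

\bibitem{Kw} M. Kwa\'snicki, Ten equivalent definitions of the fractional Laplace operator, Fract. Calc. Appl. Anal. {\bf 20} (2017), 7--51.

\bibitem{V} C. Villani, Topics in Optimal Transportation, Graduate Studies in Mathematics {\bf 58}, American Mathematical Society, 2003.

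\end{thebibliography}

\end{document}
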